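\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}

\title{Spatial pentagons and the orbit space $G_{5,2}/T^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The compact torus $T^n$ acts on the Grassmann manifold $G_{n,2}$ of complex
planes in $\C^n$. Buchstaber and Terzi\'c showed that $G_{5,2}/T^5$ has the
homotopy type of $\Sigma^4\R P^2\cup_f D^8$, where $f$ generates
$\pi_7(\Sigma^4\R P^2)=\Z_4$. We give a short proof, based on the
Hausmann--Knutson description of the orbits as polygons in $\R^3$. It needs
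no algebraic geometry and no computation of the homology of the orbit space,
and it produces homeomorphisms. After the triangle $G_{3,2}/T^3$ is collapsed
to a point, $G_{5,2}/T^5$ becomes homeomorphic to $\Sigma^4\R P^2\cup_f D^8$.
After $G_{4,2}/T^4$ is collapsed, it becomes homeomorphic to the join
$S^3\ast\C P^2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The torus $T^n$ of diagonal unitary matrices acts on the Grassmann manifold
$G_{n,2}$ of two-dimensional subspaces of $\C^n$. We denote the orbit space by
$X_n=G_{n,2}/T^n$. The inclusions $\C^{n-1}=\C^{n-1}\times 0\subset\C^n$ give a
chain $X_3\subset X_4\subset X_5\subset\cdots$, and any other choice of
coordinate subspaces differs from this one by a permutation of the coordinates.
The moment map projects $X_n$ onto the hypersimplex $\Delta_{n,2}$, a convex
polytope of dimension $n-1$. For $n=3$ this projection is a homeomorphism onto
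a triangle, but for larger $n$ its general fibre has positive dimension.
Buchstaber and Terzi\'c proved in~\cite{BT4} that $X_4\cong S^5$, and
in~\cite{BT5} they found the homotopy types of $X_5$ and $X_5/X_4$. We give a
direct proof of the latter results, \cite[Theorems 1.2 and 1.3]{BT5}, in the
following sharper form. Throughout, $\Sigma^4\R P^2=S^4\wedge\R P^2$.

\begin{thm}\label{join}
For every $n\geq 4$ the space $X_n/X_{n-1}$ is homeomorphic to
$S^{n-2}\ast\C P^{n-3}$. In particular,
$(G_{5,2}/T^5)/(G_{4,2}/T^4)\cong\partial\Delta_{5,2}\ast\C P^2$.
\end{thm}

\begin{thm}\label{main}
The projection $X_5\to X_5/X_3$ is a homotopy equivalence, and $X_5/X_3$ is
homeomorphic to $\Sigma^4\R P^2\cup_f D^8$, where the class of $f$ generates
$\pi_7(\Sigma^4\R P^2)=\Z_4$. Thus
\[
G_{5,2}/T^5\simeq\Sigma^4\R P^2\cup_f D^8 .
\]
\end{thm}

The two generators of this group differ by a reflection of $S^7$, so they
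define the same homotopy type.

The proof in~\cite{BT5} divides $G_{5,2}$ into $171$ strata, assembles their
orbit spaces by means of a universal space of parameters, and computes the
homology of the result. S\"u\ss~\cite{S} obtained the homology groups from a
chamber decomposition of $\Delta_{5,2}$ and the birational geometry of the del
Pezzo surface of degree $5$. Starting from that description, Ghaed
Sharaf~\cite{GhS} recently built a smaller homotopy model out of this surface
and its five conic bundles, and derived from it the homology and the homotopy
type of $X_5$. All these arguments study $X_5$ as a space over the
hypersimplex. We neither use nor reprove such a description.

We start instead from the theorem of Hausmann and Knutson~\cite[\S 3]{HK} that
$X_n$ is the space of closed $n$-gons in $\R^3$ up to translation, rotation and
scaling. Its short proof is included in Section~\ref{polygons}. A pentagon is
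determined by four of its edges $x_2,x_3,x_4,x_5$, and we look only at the last
two. The pentagons for which $x_4$ and $x_5$ span a subspace of dimension $0$,
$1$ or $2$ form, respectively,
\[
\text{the triangle }X_3,\qquad \R^4\times(\text{open M\"obius band}),\qquad
\text{an open $8$-cell}.
\]
The one-point compactification of the second piece is $\Sigma^4\R P^2$, and the
attaching map of the third is detected by Theorem~\ref{join}.

The space of polygons is also known as Kendall's shape space $\Sigma_3^n$,
see~\cite{KBCL}, and see~\cite{HR} for the relation between the two subjects.
In that setting $\Sigma_3^4\cong S^5$ is a theorem of Casson, and cell
decompositions and homology groups of shape spaces are given in~\cite{KBCL}.
Putting the vectors into standard position one at a time, as we do in
Propositions~\ref{cone} and~\ref{cell}, is a familiar device of that theory.
The idea of recognizing the generator after collapsing $X_4$ is taken
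from~\cite{BT5}. Our contribution is to connect these ingredients through the
explicit homeomorphism of Proposition~\ref{moore}, which makes a homology
computation unnecessary.

Besides general topology, we use only the following standard facts.
\begin{enumerate}
\item[(a)] If $A\subset X$ is a cofibration and $A$ is contractible, then
$X\to X/A$ is a homotopy equivalence \cite[Proposition 0.17]{H}.
\item[(b)] The Steenrod operation $Sq^2$ is natural, commutes with suspension,
and is the cup square on classes of degree $2$ \cite[\S 4.L]{H}.
\item[(c)] $\pi_7(S^6)\cong\Z_2$, see~\cite[\S 4.J]{H}, and
$\pi_7(\Sigma^4\R P^2)\cong\Z_4$, see~\cite{W}. The second group is quoted
from the same source in~\cite{BT5}.
\end{enumerate}

\section{The action of $T^n$ on $G_{n,2}$ and spatial polygons}\label{polygons}

\subsection{The Hopf map}
We write $\R^3=\R\oplus\C$ and identify $x=(a,z)$ with the traceless Hermitian
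matrix $\left(\begin{smallmatrix}a&z\\ \bar z&-a\end{smallmatrix}\right)$, whose
eigenvalues are $\pm|x|$. Conjugation of these matrices gives the usual
surjection $U(2)\to SO(3)$. For a row vector $u=(z,z')\in\C^2$ put
\begin{equation}\label{hopf}
h(u)=u^*u-\tfrac12|u|^2I=\big(\tfrac12(|z|^2-|z'|^2),\ \bar zz'\big)\in\R^3 .
\end{equation}
Note that $h(ug)=g^{-1}h(u)g$ for $g\in U(2)$.

\begin{lem}\label{hopflem}
One has $u^*u=h(u)+|h(u)|I$, and $h$ induces a homeomorphism
$\C^2/S^1\to\R^3$.
\end{lem}

\begin{proof}
The eigenvalues of $u^*u$ are $|u|^2$ and $0$, so $|h(u)|=\frac12|u|^2$. This
gives the formula and shows that $h$ is proper. Thus $h(u)=x$ if and only if
$u^*u=x+|x|I$. The matrix on the right has eigenvalues $2|x|$ and $0$, so a
solution $u$ exists and is unique up to a factor in $S^1$.
\end{proof}

\subsection{Homogeneous coordinates on the orbit space}
Let $\Gamma=\R_{>0}\times SO(3)$ act on $\R^3$ by dilations and rotations, and
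diagonally on tuples of vectors. We denote the orbit of a non-zero tuple
$(x_2,\ldots,x_n)$ by $[x_2:\ldots:x_n]$.

\begin{prop}[Hausmann--Knutson]\label{model}
There is a homeomorphism $X_n\cong((\R^3)^{n-1}\setminus 0)/\Gamma$ under which
$X_{n-1}$ consists of the points $[x_2:\ldots:x_{n-1}:0]$.
\end{prop}

\begin{proof}
We have $G_{n,2}=V/U(2)$, where $V$ is the space of complex
$(n\times 2)$-matrices $A$ with $A^*A=I$. The torus multiplies the rows
$u_1,\ldots,u_n$ of $A$ by independent factors from $S^1$. Put $x_j=h(u_j)$. By
Lemma~\ref{hopflem},
\[
A^*A=\sum u_j^*u_j=\sum x_j+\Big(\sum|x_j|\Big)I .
\]
Since the $x_j$ are traceless, the same lemma shows that
$A\mapsto(x_1,\ldots,x_n)$ induces a homeomorphism
\[
V/T^n\cong\Big\{(x_1,\ldots,x_n)\in(\R^3)^n\ :\ \sum x_j=0,\ \sum|x_j|=1\Big\}.
\]
On these closed polygons of perimeter $1$ the group $U(2)$ acts through
$SO(3)$, and the quotient is $X_n$. Now omit $x_1=-(x_2+\cdots+x_n)$, and divide
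by dilations instead of fixing the perimeter. Finally, the column space of $A$
lies in $\C^{n-1}$ if and only if $u_n=0$, that is, $x_n=0$.
\end{proof}

\begin{ex}\label{triangle}
Up to rotation, a closed $3$-gon in $\R^3$ is determined by its side lengths.
Hence $X_3$ is the triangle
$\{(l_1,l_2,l_3):\sum l_j=1,\ 0\leq l_j\leq\frac12\}$, and it is contractible.
\end{ex}

\subsection{The pair $(X_n,X_{n-1})$}
We recognize attaching maps in the usual way. Suppose that a map of compact
Hausdorff pairs $\Phi:(K,L)\to(X,A)$ takes $K\setminus L$ bijectively onto
$X\setminus A$. Then
\begin{equation}\label{glue}
A\cup_{\Phi|_L}K\cong X,
\end{equation}
because the natural map is a continuous bijection from a compact space to a
Hausdorff space.

Put $\e=(1,0)\in\R\oplus\C$. The group $\Gamma$ is transitive on
$\R^3\setminus 0$. The stabilizer of $\e$ is the circle $SO(2)$, which fixes
$\R$ and acts on $\C$ by scalars.

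\begin{prop}\label{cone}
For $n\geq 4$ the space $X_n$ is the mapping cone of a map
$S^{n-3}\ast\C P^{n-3}\to X_{n-1}$. In particular, $X_{n-1}\subset X_n$ is a
cofibration.
\end{prop}

\begin{proof}
Every point of $X_n\setminus X_{n-1}$ has the form $[y:\e]$, where
$y\in(\R^3)^{n-2}=\R^{n-2}\oplus\C^{n-2}$ is unique up to $SO(2)$. Let $D$ be
the closed unit ball in this space, and define
\[
\Phi:D/SO(2)\to X_n,\qquad \Phi(y)=[y:(1-|y|)\e].
\]
If $|y|=1$, then $\Phi(y)\in X_{n-1}$. If $|y|<1$, then
$\Phi(y)=[y/(1-|y|):\e]$, so $\Phi$ takes the quotient of the open ball
bijectively onto $X_n\setminus X_{n-1}$. The claim follows from~\eqref{glue},
since $D/SO(2)$ is the cone over
\[
\partial D/SO(2)=(S^{n-3}\ast S^{2n-5})/SO(2)=S^{n-3}\ast\C P^{n-3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{join}]
By Proposition~\ref{cone}, the space $X_n/X_{n-1}$ is the unreduced suspension
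of $S^{n-3}\ast\C P^{n-3}$, which is $S^{n-2}\ast\C P^{n-3}$. For $n=5$, note
that $\partial\Delta_{5,2}\cong S^3$.
\end{proof}

\section{The structure of the orbit space $G_{5,2}/T^5$}

Consider the closed subspace
\[
Y=\{[x_2:x_3:x_4:x_5]\in X_5\ :\ x_4\text{ and }x_5\text{ are linearly dependent}\}.
\]
It contains $X_4=\{x_5=0\}$ and $X_3=\{x_4=x_5=0\}$.

\subsection{$Y$ and its quotients}

\begin{prop}\label{moore}
There are homeomorphisms $Y/X_3\cong\Sigma^4\R P^2$ and $Y/X_4\cong S^6$.
\end{prop}

\begin{proof}
Write $x_j=(a_j,z_j)$. At a point of $Y\setminus X_3$ the vectors $x_4,x_5$ span
a line, which we can rotate to $\R\e$. So the point has a representative in
\[
N=\{(x_2,x_3,x_4,x_5)\ :\ z_4=z_5=0,\ a_4^2+a_5^2=1\}.
\]
Two such representatives differ by a rotation preserving $\R\e$. These rotations
form the group $O(2)$ generated by $SO(2)$ and the half-turn
$\tau(a,z)=(-a,\bar z)$. The continuous bijection $N/O(2)\to Y\setminus X_3$ is
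proper, since the image of a tuple approaches $X_3$ as $|x_2|+|x_3|\to\infty$.
It is therefore a homeomorphism.

The circle $SO(2)$ moves only the pair $(z_2,z_3)$. Put
\[
\zeta=a_4+ia_5,\qquad w=\zeta\,(a_2+ia_3),\qquad h(z_2,z_3)=(b,\,c+id).
\]
By Lemma~\ref{hopflem}, the coordinates $(w,b,c)\in\C\times\R^2=\R^4$ and
$(d,\zeta)\in\R\times S^1$ identify $N/SO(2)$ with $\R^4\times(\R\times S^1)$.
The half-turn negates each $a_j$ and conjugates each $z_j$. In view
of~\eqref{hopf}, it fixes $(w,b,c)$ and sends $(d,\zeta)$ to $(-d,-\zeta)$. Hence
\[
Y\setminus X_3\cong\R^4\times M,\qquad M=(\R\times S^1)/\pm1 .
\]
The map $(d,\zeta)\mapsto(d:a_4:a_5)$ identifies the M\"obius band $M$ with
$\R P^2\setminus\{(1:0:0)\}$. Passing to one-point compactifications, we obtain
$Y/X_3\cong S^4\wedge\R P^2$.

The subset $Y\setminus X_4$ is given by $a_5\neq 0$, so it is the product of
$\R^4$ and an affine chart of $\R P^2$. Its one-point compactification $Y/X_4$
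is thus $S^6$.
\end{proof}

\subsection{The complement of $Y$}

\begin{prop}\label{cell}
The space $X_5$ is obtained from $Y$ by attaching a single $8$-cell.
\end{prop}

\begin{proof}
Fix a unit vector $\e'$ orthogonal to $\e$. If $x_4$ and $x_5$ are linearly
independent, exactly one rotation brings them to the form $x_4=r\e+s\e'$,
$x_5=t\e$ with $r\in\R$ and $s,t>0$. Consider the quarter of the unit sphere
\[
Q=\{(x_2,x_3,r,s,t)\in S^8\subset\R^9\ :\ s\geq 0,\ t\geq 0\}.
\]
It is a closed $8$-disc whose boundary is given by $st=0$. The map
\[
Q\to X_5,\qquad (x_2,x_3,r,s,t)\mapsto[x_2:x_3:r\e+s\e':t\e],
\]
takes the boundary into $Y$ and the interior bijectively onto $X_5\setminus Y$.
It remains to apply~\eqref{glue}.
\end{proof}

\section{The homotopy type of $G_{5,2}/T^5$}

\begin{proof}[Proof of Theorem~\ref{main}]
The inclusions $X_3\subset X_4\subset X_5$ are cofibrations by
Proposition~\ref{cone}, and $X_3$ is contractible by Example~\ref{triangle}. So
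$X_5\to X_5/X_3$ is a homotopy equivalence by~(a).

Let $f:S^7\to Y/X_3$ be the attaching map from Proposition~\ref{cell} followed
by the projection $Y\to Y/X_3$, and let $q:Y/X_3\to Y/X_4$ be the further
projection. Proposition~\ref{moore} gives
\[
X_5/X_3\cong\Sigma^4\R P^2\cup_f D^8,\qquad X_5/X_4\cong S^6\cup_{q\circ f}D^8 .
\]
The targets of $f$ and $q$ are simply connected, so base points may be ignored.

By Theorem~\ref{join}, the space $X_5/X_4$ is the fourfold unreduced suspension
of $\C P^2$. By~(b), the operation $Sq^2$ is non-zero on $H^6(X_5/X_4;\Z_2)$.
It vanishes for $S^6\vee S^8$, so $q\circ f$ is not null-homotopic. Thus the
homomorphism
\[
q_*:\pi_7(\Sigma^4\R P^2)\cong\Z_4\longrightarrow\pi_7(S^6)\cong\Z_2
\]
is non-zero on $[f]$. Therefore $[f]$ is not divisible by $2$, and it generates
$\Z_4$.
\end{proof}

The homology groups computed in~\cite{BT5} and~\cite{S} are now a consequence,
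since $\Sigma^4\R P^2=S^5\cup_2D^6$ has no cells of dimension $7$.

\begin{cor}\label{homology}
The only non-zero reduced integral homology groups of $G_{5,2}/T^5$ are
$H_5\cong\Z_2$ and $H_8\cong\Z$.
\end{cor}

\begin{rem}
By Theorem~\ref{join}, the reduced homology of $X_6/X_5$ is $\Z$ in degrees
$7$, $9$, $11$ and zero otherwise. Corollary~\ref{homology} and the exact
sequence of the pair then show that $H_6(X_6;\Z_2)$ and $H_7(X_6;\Z_2)$ have
dimension at most one. This disagrees with the dimensions $3$ and $11$ stated in
the preprint~\cite{IT}.
\end{rem}

\end{document}
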